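\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\spn}{span}

\title{Positivity and Lipschitz stability for the inverse optical
tomography problem: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Meftahi's Lipschitz stability theorem for the
simultaneous recovery of the diffusion coefficient $\sigma$ and the
absorption coefficient $q$ in steady-state optical tomography. The theorem
concerns ordered pairs of coefficients in a finite-dimensional class of
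piecewise analytic functions with known bounds. We apply the constant
boundary flux $g=1$ and use two test functions to bound the solution and
its gradient from below in $L^2$ of every ball. The bounds are explicit and
hold for measurable coefficients. Neither localized potentials nor unique
continuation is needed. The proof also shows that a single scalar
measurement can replace the Neumann-to-Dirichlet map in the estimate, and it
gives the stability constant in closed form for piecewise constant
coefficients.
\end{abstract}

\noindent\textbf{Key words.} Optical tomography, inverse problem, Lipschitz
stability, monotonicity, positive solutions.

\smallskip
\noindent\textbf{AMS subject classifications.} 35R30, 35J25, 78A46.

\section{Introduction}
This paper is about the stable determination of the two coefficients of
\begin{equation}\label{eq:intro}
-\nabla\cdot(\sigma\nabla u)+qu=0\quad\text{in }\Omega
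\end{equation}
by boundary measurements. In the diffusion model of optical tomography, a
time-independent light source produces the photon density $u$ in a medium
with diffusion $\sigma$ and absorption $q$; see \cite{Arridge}. The
measurements are described by the Neumann-to-Dirichlet map
$\Lambda(\sigma,q)$.

Some a priori information is necessary. Arridge and Lionheart \cite{AL}
showed that different smooth pairs $(\sigma,q)$ can produce the same data.
Harrach \cite{H09} obtained uniqueness when $\sigma$ is piecewise constant
and $q$ is piecewise analytic. Lipschitz estimates in finite-dimensional
classes were proved by Alessandrini and Vessella \cite{AV} for the
conductivity equation, using singular solutions and quantitative unique
continuation; see \cite{Fos} for a result of this type with two
coefficients. There are also abstract stability theorems in finite
dimensions \cite{Bou,AS,Car}, which take uniqueness as a hypothesis.

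The main result of Meftahi's paper \cite[Theorem 4.3]{Mef} is a Lipschitz
estimate for $\sigma$ and $q$ together. It holds in any finite-dimensional
class of piecewise analytic coefficients with known positive bounds, for
pairs such that $\sigma_2-\sigma_1$ and $q_2-q_1$ are both nonnegative or
both nonpositive. The proof follows the method of \cite{HM,H19,EHMR}, which
was later used in \cite{MN} as well. A monotonicity inequality reduces the
estimate to the positivity of an inf-sup over coefficients and boundary
fluxes. Semicontinuity and compactness show that the infimum is attained.
Localized potentials \cite{Geb} then provide a suitable flux. Their
construction uses a duality argument and unique continuation across the
interfaces of the coefficients.

We prove the same theorem directly from the weak formulation. The
observation is that the flux $g=1$ is suitable for all coefficients at once.
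Testing with $1/\max\{u,\varepsilon\}$ shows that the corresponding solution
is positive, and that it can be small only on a set of small measure. Since
the medium absorbs, $\nabla\cdot(\sigma\nabla u)=qu>0$, so $\nabla u$ cannot
be small throughout a ball either. The resulting bounds depend on the
coefficients only through their a priori bounds. This removes localized
potentials, unique continuation, the continuity of the solution with respect
to the coefficients, and the inf-sup problem from the proof. Finite
dimensionality is used once, to choose a radius.

The individual tools are classical. Monotonicity inequalities go back to
Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{Ike}; the version for
\eqref{eq:intro} is \cite[Lemma 4.1]{H09}. Combining such an inequality with
an interior lower bound for one solution is the strategy of size estimates
\cite{KSS,ARS}, where the lower bound usually comes from quantitative unique
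continuation. The reciprocal test function is that of Moser's logarithmic
estimate \cite{Mos}, and Brezis and Ponce \cite{BP} used it to prove a strong
maximum principle. A source term of one sign appears as a nondegeneracy
condition in Richter's work on interior data \cite{Ric}. The compact set of
normalized differences is taken from \cite{HM,H19,EHMR,Mef}. Our contribution
is to show that, for \eqref{eq:intro}, positivity supplies the entire lower
bound that the theorem requires. The separate statements of
\cite[Section 3]{Mef}, on unordered absorption coefficients with known
diffusion, are not treated here.

Section 2 fixes the setting. Section 3 contains the complete proof, followed
by an explicit constant for piecewise constant coefficients. Section 4
concludes.

\section{Problem formulation}
Throughout, $\Omega\subset\R^d$, $d\ge2$, is a smooth bounded domain with
outer unit normal $\nu$, and $R:=\sup_{x\in\Omega}|x|$. We fix
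$0<c_1\le c_2$ and $0<c_3\le c_4$, and call $(\sigma,q)\in L^\infty(\Omega)^2$
\emph{admissible} if
\[
c_1\le\sigma\le c_2,\qquad c_3\le q\le c_4\qquad\text{a.e. in }\Omega .
\]
For such a pair and $g\in L^2(\partial\Omega)$, the Lax--Milgram theorem
gives a unique $u\in H^1(\Omega)$ with
\begin{equation}\label{eq:weak}
\int_\Omega\bigl(\sigma\nabla u\cdot\nabla w+quw\bigr)\,dx
=\int_{\partial\Omega}gw\,ds\qquad\text{for all }w\in H^1(\Omega).
\end{equation}
This is the weak solution of \eqref{eq:intro} with $\sigma\partial_\nu u=g$.
The Neumann-to-Dirichlet operator is $\Lambda(\sigma,q)g:=u|_{\partial\Omega}$,
and $\|\cdot\|_*$ denotes the operator norm on $L^2(\partial\Omega)$. We
shall use only the number
\[
M(\sigma,q):=\int_{\partial\Omega}\Lambda(\sigma,q)1\,ds .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:M}
|M(\sigma_1,q_1)-M(\sigma_2,q_2)|
\le|\partial\Omega|\,\|\Lambda(\sigma_1,q_1)-\Lambda(\sigma_2,q_2)\|_* .
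\end{equation}
For a pair $\zeta=(\zeta_1,\zeta_2)$ we write
$\|\zeta\|_\infty:=\max\{\|\zeta_1\|_{L^\infty(\Omega)},
\|\zeta_2\|_{L^\infty(\Omega)}\}$. The class of coefficients is that of
\cite{H19,Mef}.

\begin{definition}
A function in $L^\infty(\Omega)$ is \emph{piecewise analytic} if $\Omega$
can be split, up to a null set, into finitely many subdomains with piecewise
smooth boundaries, on each of which the function extends analytically to a
neighborhood of the closure. A set $\mathcal G\subset L^\infty(\Omega)^2$ is
a \emph{finite-dimensional set of piecewise analytic pairs} if
$\spn\mathcal G$ has finite dimension and all its elements have piecewise
analytic components.
\end{definition}

We need just one property of these functions, which is also used in
\cite{Mef} and follows from continuity on the pieces:
\begin{itemize}
\item[(P)] a nonnegative piecewise analytic function that is not zero a.e.
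is bounded below by a positive constant on some ball in $\Omega$.
\end{itemize}
From the theory of Sobolev spaces we use the divergence theorem and the chain
rule \cite[Theorem 7.8]{GT}: if $F$ is continuous and piecewise $C^1$ with
bounded derivative, and $u\in H^1(\Omega)$, then $F(u)\in H^1(\Omega)$ and
$\nabla F(u)=F'(u)\nabla u$, read as zero where $u$ equals a corner point
of $F$.

\section{Simultaneous recovery of diffusion and absorption}
In the three lemmas below the flux is $g=1$, and the coefficients are only
assumed to be admissible.

\subsection{Monotonicity and positivity}

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $u_j$ solve \eqref{eq:weak} with $g=1$ and the admissible pair
$(\sigma_j,q_j)$, $j=1,2$. Then
\begin{equation}\label{eq:mono}
M(\sigma_1,q_1)-M(\sigma_2,q_2)\ge
\int_\Omega\bigl((\sigma_2-\sigma_1)|\nabla u_2|^2+(q_2-q_1)u_2^2\bigr)\,dx .
\end{equation}
\end{lemma}

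\begin{proof}
Let $a_j$ be the bilinear form in \eqref{eq:weak} for $(\sigma_j,q_j)$, and
let $M_j:=M(\sigma_j,q_j)$. Then $a_i(u_i,u_j)=M_j$ for $i,j\in\{1,2\}$, so
\begin{align*}
0\le a_1(u_1-u_2,u_1-u_2)&=M_1-2M_2+a_1(u_2,u_2)\\
&=M_1-M_2-(a_2-a_1)(u_2,u_2).\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Positivity]\label{lem:pos}
Let $u$ solve \eqref{eq:weak} with $g=1$ and an admissible pair. Then, for
$0<\varepsilon<1$,
\begin{equation}\label{eq:pos}
|\{u\le\varepsilon\}|\le\frac{A}{\log(1/\varepsilon)},\qquad\text{where}\quad
A:=\frac{R|\Omega|}{d}\Bigl(c_4+\sqrt{c_4/c_1}\Bigr).
\end{equation}
In particular, $u>0$ a.e. in $\Omega$.
\end{lemma}

\begin{proof}
Put $v:=\max\{u,\varepsilon\}$ and take $w=1/v$ in \eqref{eq:weak}. Since
$\nabla u\cdot\nabla w=-|\nabla v|^2/v^2$ and $u\le v$, we get
\begin{equation}\label{eq:log}
\int_\Omega\sigma\frac{|\nabla v|^2}{v^2}\,dx+\int_{\partial\Omega}\frac{ds}{v}
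=\int_\Omega q\,\frac uv\,dx\le c_4|\Omega| .
\end{equation}
The function $h:=\log(1+1/v)\in H^1(\Omega)$ satisfies $0\le h\le1/v$ and
$|\nabla h|\le|\nabla v|/v$. The divergence theorem for the field $hx$,
followed by \eqref{eq:log} and the Cauchy--Schwarz inequality, gives
\[
\int_\Omega h\,dx
=\frac1d\Bigl(\int_{\partial\Omega}h\,x\cdot\nu\,ds
-\int_\Omega x\cdot\nabla h\,dx\Bigr)
\le\frac Rd\Bigl(\int_{\partial\Omega}\frac{ds}{v}
+\int_\Omega\frac{|\nabla v|}{v}\,dx\Bigr)\le A .
\]
As $h\ge\log(1/\varepsilon)$ on $\{u\le\varepsilon\}$, this proves
\eqref{eq:pos}. Letting $\varepsilon\to0$ gives $|\{u\le0\}|=0$.
\end{proof}

\begin{lemma}[Lower bound on balls]\label{lem:ball}
For each $r>0$ there is $\kappa(r)>0$, depending only on $r$, $\Omega$ and
$c_1,\dots,c_4$, such that every solution $u$ as in Lemma~\ref{lem:pos} and
every ball $B\subset\Omega$ of radius $r$ satisfy
\[
\int_Bu^2\,dx\ge\kappa(r)\qquad\text{and}\qquad
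\int_B|\nabla u|^2\,dx\ge\kappa(r).
\]
\end{lemma}

\begin{proof}
Write $B=B_r(x_0)$, and set $B':=B_{r/2}(x_0)$, $m:=|B'|/2$ and
$\varepsilon:=e^{-A/m}$. By Lemma~\ref{lem:pos}, $u$ is positive a.e. and
exceeds $\varepsilon$ on at least half of $B'$. Hence
\[
\int_Bu\,dx\ge\int_{B'}u\,dx\ge m\varepsilon .
\]
Now take $w=\max\{r-|x-x_0|,0\}$ in \eqref{eq:weak}. This function vanishes
outside $B$, is at least $r/2$ on $B'$, and has $|\nabla w|\le1$. Therefore
\[
\frac{c_3r}{2}\,m\varepsilon\le\int_Bquw\,dx
=-\int_B\sigma\nabla u\cdot\nabla w\,dx\le c_2\int_B|\nabla u|\,dx .
\]
By the Cauchy--Schwarz inequality, both assertions hold with
\begin{equation}\label{eq:kappa}
\kappa(r):=\frac{m\,e^{-2A/m}}{2^{d+1}}
\min\Bigl\{1,\frac{c_3r}{2c_2}\Bigr\}^2,\qquad m=\frac{|B_r(0)|}{2^{d+1}},
\end{equation}
which has the stated dependence.
\end{proof}

\subsection{Lipschitz stability}
The inequality between the outer terms of \eqref{eq:main} below is
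\cite[Theorem 4.3]{Mef}.

\begin{theorem}[Lipschitz stability]\label{thm:main}
Let $\mathcal G$ be a finite-dimensional set of piecewise analytic pairs.
There is $C>0$, depending only on $\Omega$, $\mathcal G$ and
$c_1,\dots,c_4$, with the following property. If
$(\sigma_1,q_1),(\sigma_2,q_2)\in\mathcal G$ are admissible and
\[
\text{\rm(a)}\ \ \sigma_1\le\sigma_2\text{ and }q_1\le q_2,
\qquad\text{or}\qquad
\text{\rm(b)}\ \ \sigma_1\ge\sigma_2\text{ and }q_1\ge q_2,
\]
then
\begin{equation}\label{eq:main}
\begin{aligned}
\|(\sigma_2-\sigma_1,q_2-q_1)\|_\infty
&\le C\,|M(\sigma_1,q_1)-M(\sigma_2,q_2)|\\
&\le C\,|\partial\Omega|\,\|\Lambda(\sigma_1,q_1)-\Lambda(\sigma_2,q_2)\|_* .
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
We first choose a radius. The set
\[
\mathcal K:=\{\zeta\in\spn\mathcal G:\ \zeta_1,\zeta_2\ge0,\
\|\zeta\|_\infty=1\}
\]
is compact. For $r>0$, let $U_r$ consist of all $\zeta\in L^\infty(\Omega)^2$
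such that $\essinf_B\zeta_i>r$ for some $i\in\{1,2\}$ and some ball
$B\subset\Omega$ of radius $r$. The sets $U_r$ are open, they increase as $r$
decreases, and they cover $\mathcal K$ by (P). So $\mathcal K\subset U_r$ for
one $r>0$, which depends only on $\Omega$ and $\mathcal G$.

By symmetry we may assume (a), and we may assume that
$\delta:=\|(\sigma_2-\sigma_1,q_2-q_1)\|_\infty$ is positive. Then
$\delta^{-1}(\sigma_2-\sigma_1,q_2-q_1)\in\mathcal K$. Thus both differences
are nonnegative, and one of them is at least $r\delta$ on a ball of radius
$r$. Lemma~\ref{lem:mono}, together with Lemma~\ref{lem:ball} for $u_2$, gives
\[
M(\sigma_1,q_1)-M(\sigma_2,q_2)\ge r\delta\,\kappa(r).
\]
This is the first inequality in \eqref{eq:main}, with $C=1/(r\kappa(r))$. The
second is \eqref{eq:M}.
\end{proof}

\begin{remark}
The proof uses only that the \emph{difference} of the two pairs lies in
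$\spn\mathcal G$. The same constant therefore works in the presence of a
common unknown measurable background, as long as both pairs are admissible.
Analyticity enters only through (P), so piecewise continuity is enough.
\end{remark}

\begin{remark}
The localized potentials of \cite[Theorem 4.2]{Mef} are stated to blow up in
$L^2(B)$ while tending to zero in $H^1(D\setminus\overline B)$, where
$B\subset D\Subset\Omega$. This needs a restriction on $B$. Indeed, if
$B\Subset D$, choose $0\le\varphi\in C_c^\infty(D)$ equal to $1$ near
$\overline B$. Testing \eqref{eq:weak} with $\varphi u$ gives
$c_3\|u\|_{L^2(B)}^2\le
c_2\|\nabla\varphi\|_{L^\infty}\|u\|^2_{H^1(D\setminus\overline B)}$ for every
flux $g$. The stability proof in \cite{Mef} uses only the blow-up, which can
also be obtained from unique continuation by rescaling one solution. That
shortened argument still rests on unique continuation across interfaces and
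on a compactness argument for the solutions. Lemmas~\ref{lem:pos}
and~\ref{lem:ball} replace both.
\end{remark}

\subsection{Quantitative Lipschitz stability}
For piecewise constant differences the radius can be read off from the
partition, and no compactness argument remains.

\begin{theorem}[Quantitative Lipschitz stability]
Let $D_1,\dots,D_N$ be a measurable partition of $\Omega$ in which every
cell contains a ball of radius $r$. Let $(\sigma_1,q_1)$ and $(\sigma_2,q_2)$
be admissible pairs satisfying {\rm(a)} or {\rm(b)}, and suppose that
$\sigma_2-\sigma_1$ and $q_2-q_1$ are constant on each cell. Then, with
$\kappa(r)$ given by \eqref{eq:kappa}, the estimate \eqref{eq:main} holds
with $C=1/\kappa(r)$.
\end{theorem}

\begin{proof}
Assume (a). One of the two nonnegative differences equals
$\delta:=\|(\sigma_2-\sigma_1,q_2-q_1)\|_\infty$ on some cell, hence on a
ball of radius $r$. Lemmas~\ref{lem:mono} and~\ref{lem:ball} give
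$M(\sigma_1,q_1)-M(\sigma_2,q_2)\ge\delta\,\kappa(r)$.
\end{proof}

\section{Conclusion}
Lipschitz stability for ordered diffusion and absorption coefficients follows
from the monotonicity inequality and two test functions, applied to the
solution with constant flux. The constant obtained for piecewise constant
coefficients does not depend on the shape or position of the cells; we make
no claim that it is sharp. The argument relies on two hypotheses of the
theorem. The bound $q\ge c_3>0$ turns positivity of $u$ into a lower bound
for $\nabla u$, and the ordering prevents cancellation in \eqref{eq:mono}.
Without the ordering, the single number $M$ cannot control both coefficients,
since a continuous real function on an open set of constant pairs
$(\sigma,q)$ is never injective.

\end{document}
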